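\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cov}{\operatorname{Cov}}

\title{Strategizing Against Mean-Based Learners:\\
A Linear Gap Without the PCP Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of planning against a known mean-based learner in a repeated general-sum game. Su and Vlatakis-Gkaragkounis proved that, unless $\mathsf P=\mathsf{NP}$, an efficient optimizer cannot come within $cT$ of the best pure sequence over $T$ rounds, even if it may play mixed actions. Their proof obtains this linear gap from the PCP theorem. We prove the same statement by a short reduction from ordinary graph $3$-coloring. The optimizer announces the colors of pairs of vertices, and the learner checks whether the two halves of these announcements are statistically independent. A fourth-moment calculation shows that a single coloring error spoils a constant fraction of the checks. The NP-completeness of $3$-coloring is the only hardness result used, and the argument extends to every constant $c<1$.
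\end{abstract}

\section{Introduction}

A mean-based learner favors the actions that have done well so far. An \emph{optimizer} who knows this can choose its early actions for their effect on the learner's later ones, and can gain a great deal by doing so \cite{BMSW18,DSS19}. Finding the best such plan is intractable. A loss proportional to the horizon is unavoidable against multiplicative weights \cite{ADR25}. It is also unavoidable against every mean-based learner with a polynomial rate, even with mixed play \cite{SV26}.

Both proofs start from a problem that already has a constant approximation gap, and so both rest on the theory of probabilistically checkable proofs (PCPs).
\begin{center}
\emph{Can the repeated game create the gap by itself?}
\end{center}
It can. Much of the work in a PCP goes into evaluating linear functions of a witness while reading only a few of its bits. A learner gets such evaluations for free, since each cumulative payoff is a linear function of the optimizer's whole history.

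\subsection{Our contributions}

\paragraph{An elementary proof at full strength.}
We prove the main theorem of \cite{SV26}, restated as Theorem~\ref{thm:main}, with the same learners, rates, game sizes, and output model. The proof has two lemmas and two reward bounds. Lemma~\ref{lem:test}, whose proof is three short paragraphs, takes the place of the PCP theorem and the gap Independent Set theorem built on it. A plurality vote takes the place of the extraction of independent sets over geometric intervals. The same argument gives every $c<1$ (Corollary~\ref{cor:all-c}).

\paragraph{Technical ideas: testing and forecasting.}
A proper coloring gives a product distribution on compatible pairs of colored vertices. Conversely, such a product distribution reveals a proper coloring if it covers every vertex. We test the product property through covariances of sign functions. A covariance is determined by three averages, and we make the learner compute them by paying it for accurate forecasts. The optimizer earns reward when the forecast covariance is small. It must divide its time evenly among the tests, and averages move too slowly for it to pass them one after another with different distributions.

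\subsection{Related work}

Table~\ref{tab:comparison} lists the closest hardness results with their source problems. Ahmadi et al.\ \cite{ABCD26} also prove an additive gap of $T^\alpha$, for each $\alpha<1$, against fictitious play.

\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lllll@{}}
\toprule
Work & Learner & Source problem & Additive gap & PCP theorem\\
\midrule
\cite{ADD24} & Fictitious play & Hamiltonian Cycle & Constant & Not used\\
\cite{Ove26} & Replicator dynamics & Clique & Constant & Not used\\
\cite{ADR25} & Hedge/MWU & Gap $(1,2)$-TSP & Linear & Used\\
\cite{SV26} & Mean-based & Gap Independent Set & Linear & Used\\
\textbf{This work} & Mean-based & \textbf{$3$-Coloring} & Linear & \textbf{Not used}\\
\bottomrule
\end{tabular}
\caption{Hardness of planning against a known learner.}
\label{tab:comparison}
\end{table}

Several ingredients are borrowed. From \cite{SV26} we take the notion of a near-leading action, the idea of raising a score and then returning it to zero, and the plan of decoding a solution without simulating the learner. Unrewarding ``alarm'' actions appear there and in \cite{ADR25}. Our covariance test is the independence sketch of Indyk and McGregor \cite{IM08}, which builds on \cite{AMS99}. Checking a product structure by random bilinear forms also occurs in the Hadamard-code verifier of \cite{ALMSS98}. Bhattiprolu et al.\ \cite{BGLR24} use rank-one tests to obtain PCP-free hardness for codes and lattices. Compatible pairs are the winning answers of the standard two-prover coloring game, and the forecasting payoff is the quadratic score of Brier \cite{Bri50}. Our contribution is a game in which any mean-based learner carries out this test.

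\paragraph{Organization.}
Section~\ref{sec:prelim} fixes the model, Section~\ref{sec:hardness} develops the reduction, and Section~\ref{sec:discussion} discusses its scope. The proofs are in Appendix~\ref{app:proofs}. Appendix~\ref{app:gis} is an independent half-page proof for readers who take gap Independent Set as given.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Repeated-game model and benchmark}

The optimizer has $n$ actions and the learner has $m$. Their payoff matrices are $A$ and $B$, respectively. In round $t=0,\dots,T-1$, the optimizer plays a distribution $x_t$ over its actions. The learner plays a distribution $y_t$, chosen by a fixed deterministic rule from $T$, $t$, and the earlier payoff vectors $B^{\mathsf T}x_0,\dots,B^{\mathsf T}x_{t-1}$. The learner's \emph{scores} and the optimizer's \emph{reward} are
\[
 S_t:=\sum_{s<t}B^{\mathsf T}x_s,
 \qquad
 R(x,T):=\sum_{t<T}x_t^{\mathsf T}Ay_t .
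\]
In particular, $S_0=0$. A trajectory is \emph{pure} if each $x_t$ is a point mass, and $R^\star_{\mathrm{pure}}(T)$ is the largest reward of a pure trajectory.

\subsection{Learner model}

Following \cite{BMSW18}, the learner is \emph{$\gamma_T$-mean-based} if, after every history and for all learner actions $b,b'$,
\[
 S_t(b')>S_t(b)+\gamma_TT\quad\Longrightarrow\quad y_t(b)\le\gamma_T .
\]
We assume nothing else about the rule.

\section{General-sum hardness: the learner runs the test}
\label{sec:hardness}

\subsection{Main result}

\begin{theorem}[{\cite[Theorem~1]{SV26}}, with an explicit constant]
\label{thm:main}
Let $\beta\in(0,1]$, let $\zeta\in(0,\beta/2)$ be rational, and put $c=1/40$. One can construct in polynomial time a family of zero-initialized rational games, with horizons $T$, sizes $n,m\le T^\beta$, and payoffs $A\in[0,1]^{n\times m}$, $B\in[-1,1]^{n\times m}$, for which the following holds. Fix any deterministic $\gamma_T$-mean-based learner family with $\gamma_TT=o(T^{1-\zeta})$. Suppose a polynomial-time optimizer outputs an explicit rational mixed trajectory $x$ with
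\[
 R(x,T)\ge R^\star_{\mathrm{pure}}(T)-cT+o(T)
\]
on all games of the family with sufficiently large horizon, the $o(T)$ term being uniform over the games. Then $\mathsf P=\mathsf{NP}$.
\end{theorem}

\begin{remark}[Computational model]
As in \cite{SV26}, the optimizer is a deterministic machine that receives $A,B,T$ and lists every coordinate of $x$, in time polynomial in $T$ and the input length. It may depend on the learning rule. It may also ask for a rational bound $\bar\gamma_T\ge\gamma_T$, and must then work for every valid bound.
\end{remark}

\subsection{Source problem: $3$-coloring as a test of independence}

\begin{fact}[\cite{GJS76}]
It is NP-complete to decide whether a graph has a proper $3$-coloring.
\end{fact}

Let $G$ be a simple graph with vertex set $V$ of size $N\ge1$, and let $\Omega:=V\times\{1,2,3\}$ be the set of colored vertices. A pair $((u,\alpha),(v,\alpha'))\in\Omega^2$ is \emph{incompatible} if $u=v$ and $\alpha\ne\alpha'$, or if $u,v$ are adjacent and $\alpha=\alpha'$. All other pairs are \emph{compatible}.

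We need a small family of sign functions on $\Omega$. Let $q$ be the least power of two with $q\ge3N$. Embed $\Omega$ in the field $\mathbb F_q$, and fix a map $\mathbb F_q\to\{\pm1\}$ that takes each value $q/2$ times. Composing it with the polynomials of degree at most three gives a multiset $\mathcal F$ of $q^4$ functions $\Omega\to\{\pm1\}$. By interpolation, the values of a uniform $f\in\mathcal F$ are four-wise independent uniform signs.

For a distribution $P$ on $\Omega^2$ with marginals $P^{(1)},P^{(2)}$, write $\Cov_P(f,g)$ for the covariance of $f(\omega)$ and $g(\omega')$ when $(\omega,\omega')\sim P$. The \emph{plurality coloring} of $P$ gives each vertex $u$ the least color $\alpha$ maximizing $P^{(1)}(u,\alpha)$.

\begin{lemma}[One error spoils many tests]
\label{lem:test}
Let $P$ be supported on compatible pairs, and suppose both marginals give every vertex total mass at least $1/(2N)$. If the plurality coloring of $P$ is not proper, then
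\[
 |\Cov_P(f,g)|\ge\frac1{144N^2}
\]
for at least a $1/36$ fraction of the pairs $(f,g)\in\mathcal F^2$.
\end{lemma}

The covariance is only polynomially large, but a polynomial horizon lets the learner see it. What matters is that the fraction $1/36$ is constant.

\subsection{The game: announce a pair, forecast a covariance}

A \emph{test} is a tuple $j=(u_j,v_j,f_j,g_j)\in V^2\times\mathcal F^2$. There are $M:=N^2q^8\ge2^{16}N^2$ tests. Put $\eps:=M^{-6}$.

An optimizer action $a=(i,\omega,\omega',\sigma)$ consists of a test $i$, a compatible pair $(\omega,\omega')$ whose vertices are $(u_i,v_i)$, and a steering sign $\sigma\in\{\pm1\}$. For \emph{every} test $j$, this action produces the observation
\[
 \varphi_j(a):=\bigl(f_j(\omega),\ g_j(\omega'),\ f_j(\omega)g_j(\omega')\bigr)\in\{\pm1\}^3 .
\]
For each test $j$, the learner has an \emph{alarm} $d_j$, and a \emph{forecast} $(j,z)$ for each grid point $z\in(\eps\mathbb Z\cap[-1,1])^3$. A forecast predicts the covariance $Q(z):=z_3-z_1z_2$. With $\|\cdot\|$ the Euclidean norm, the payoffs in row $a=(i,\omega,\omega',\sigma)$ are
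\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc}
 & \text{forecast }(j,z) & \text{alarm }d_j\\ \hline
 A & \one\{i=j\text{ and }|Q(z)|\le1/M\} & 0\\
 B & \eps\sigma\one\{i=j\}-\eps^4\|z-\varphi_j(a)\|^2 & \one\{i=j\}-1/M-3\eps
\end{array}
\]
Squared distances are at most $12$, so the forecast entries of $B$ lie in $[-2\eps,2\eps]$. The alarm entries lie in $[-1,1]$. The action counts $n\le18M$ and $m=M(2/\eps+1)^3+M$ are both at most $\eps^{-4}$.

\paragraph{Scores.}
Fix a mixed trajectory. Let $x_t(j)$ be the mass that $x_t$ puts on actions with test $j$, and let $X_t(j):=\sum_{s<t}x_s(j)$. Let $H_t(j)$ be the same cumulative mass with each action weighted by its sign. For $t\ge1$, let $p_t:=\frac1t\sum_{s<t}x_s$ be the average play. Then
\begin{equation}
\begin{aligned}
 S_t(j,z)&=\eps H_t(j)-\eps^4t\,\E_{a\sim p_t}\|z-\varphi_j(a)\|^2,\\
 S_t(d_j)&=X_t(j)-t/M-3\eps t .
\end{aligned}
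\tag{Scores}\label{eq:scores}
\end{equation}

\paragraph{Covariances.}
Let $P_t$ be the law of $(\omega,\omega')$ under $p_t$, and set
\[
 \mu_t(j):=\E_{a\sim p_t}\varphi_j(a),
 \qquad
 \kappa_t(j):=Q(\mu_t(j))=\Cov_{P_t}(f_j,g_j).
\]
On $[-1,1]^3$ we have $|Q(z)-Q(z')|\le3\|z-z'\|_\infty$. A running average of numbers in $[-1,1]$ moves by at most $2(t-s)/t$ between times $s$ and $t$. Hence
\begin{equation}
 |\kappa_t(j)-\kappa_s(j)|\le6(t-s)/t\qquad(1\le s\le t).
\tag{Drift}\label{eq:drift}
\end{equation}

\paragraph{Near-leading actions.}
From now on, assume that $T$ is a multiple of $\eps^{-7}$ and that $\gamma_T\le\eps^7$. Section~\ref{sec:transfer} arranges both. A learner action is \emph{near-leading} in round $t$ if its score is within $\eps^7T$ of the largest score. Since $m\gamma_T\le\eps^3\le1/M$, the mean-based condition gives
\begin{equation}
 y_t(\text{actions that are not near-leading})\le1/M .
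\tag{Leakage}\label{eq:leak}
\end{equation}

\begin{lemma}[Accuracy and balance]
\label{lem:near}
If a forecast $(j,z)$ is near-leading in a round $t\ge T/M$, then
\[
 \text{\rm(a)}\quad|Q(z)-\kappa_t(j)|\le6\eps,
 \qquad
 \text{\rm(b)}\quad|X_t(i)-t/M|\le6T/M^5\ \text{ for every test }i.
\]
\end{lemma}

Part (a) compares the forecast with the best forecast for the same test, and part (b) compares it with the alarms. Appendix~\ref{app:lemmas} proves both lemmas.

\subsection{Completeness: cycling through the tests}

\begin{proposition}[Pure completeness]
\label{prop:complete}
If $G$ is $3$-colorable, then $R^\star_{\mathrm{pure}}(T)\ge(1-4/M)T$.
\end{proposition}

The optimizer visits the tests in turn and always announces the true colors. The sign $+1$ draws the learner to the current test, and the sign $-1$ then undoes this. After each full cycle, every covariance is exactly zero. The proof is in Appendix~\ref{app:complete}.

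\subsection{Soundness: reading a coloring from mixed play}

\begin{proposition}[Mixed soundness]
\label{prop:sound}
Let $x$ be any mixed trajectory. If none of $P_1,\dots,P_T$ has a proper plurality coloring, then $R(x,T)\le(35/36+15/M)T$.
\end{proposition}

Within a short window the covariances barely move, so Lemma~\ref{lem:test} prevents a $1/36$ fraction of the tests from paying. Balance limits each remaining test to about a $1/M$ share of the window. The proof is in Appendix~\ref{app:sound}.

\subsection{Horizon choice and hardness transfer}
\label{sec:transfer}

We take $T:=\eps^{-\lceil7/\zeta\rceil}$, which is polynomial in $N$. On a colorable graph, an optimizer that loses only $T/40$ beats the bound of Proposition~\ref{prop:sound}. Some prefix of its trajectory therefore reveals a proper coloring. Appendix~\ref{app:main} gives the details and also proves the following extension.

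\begin{corollary}
\label{cor:all-c}
Theorem~\ref{thm:main} holds for every fixed $c\in(0,1)$, with a game family depending on $c$.
\end{corollary}

\section{Discussion}
\label{sec:discussion}

The gap comes from two features of cumulative payoffs. They are linear in the history, so a test can involve every vertex at once. Their averages change slowly, so tests performed close together see almost the same distribution. The learner enters only through \eqref{eq:leak}, where any $o(1)$ bound would do. The proof therefore also covers the setwise mean-based learners of \cite[Appendix~B]{SV26}.

The range $c<1$ is optimal, because rewards lie in $[0,T]$. The polynomial relating $T$ to $N$ has a large degree, which we have not tried to reduce. The game also uses payoff differences that are inverse polynomial in $N$, so it does not settle the smoothed-complexity question raised in \cite{SV26}.

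\begin{thebibliography}{ALMSS98}
\small
\bibitem[ABCD26]{ABCD26} S.~Ahmadi, A.~Blum, D.~Chakarov, and M.~Dutz. On the power of deception in repeated games. arXiv:2607.23049, 2026.
\bibitem[ADD24]{ADD24} A.~Assos, Y.~Dagan, and C.~Daskalakis. Maximizing utility in multi-agent environments by anticipating the behavior of other learners. \emph{NeurIPS}, 2024.
\bibitem[ADR25]{ADR25} A.~Assos, Y.~Dagan, and N.~Rajaraman. Computational intractability of strategizing against online learners. \emph{COLT}, 2025.
\bibitem[ALMSS98]{ALMSS98} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J.~ACM} 45(3), 1998.
\bibitem[AMS99]{AMS99} N.~Alon, Y.~Matias, and M.~Szegedy. The space complexity of approximating the frequency moments. \emph{J.~Comput.\ Syst.\ Sci.} 58(1), 1999.
\bibitem[BGLR24]{BGLR24} V.~Bhattiprolu, V.~Guruswami, E.~Lee, and X.~Ren. Inapproximability of finding sparse vectors in codes, subspaces, and lattices. arXiv:2410.02636.
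\bibitem[BMSW18]{BMSW18} M.~Braverman, J.~Mao, J.~Schneider, and S.~M.~Weinberg. Selling to a no-regret buyer. \emph{EC}, 2018.
\bibitem[Bri50]{Bri50} G.~W.~Brier. Verification of forecasts expressed in terms of probability. \emph{Monthly Weather Review} 78(1), 1950.
\bibitem[DS05]{DS05} I.~Dinur and S.~Safra. On the hardness of approximating minimum vertex cover. \emph{Ann.\ of Math.} 162(1), 2005.
\bibitem[DSS19]{DSS19} Y.~Deng, J.~Schneider, and B.~Sivan. Strategizing against no-regret learners. \emph{NeurIPS}, 2019.
\bibitem[GJS76]{GJS76} M.~R.~Garey, D.~S.~Johnson, and L.~Stockmeyer. Some simplified NP-complete graph problems. \emph{Theoret.\ Comput.\ Sci.} 1(3), 1976.
\bibitem[IM08]{IM08} P.~Indyk and A.~McGregor. Declaring independence via the sketching of sketches. \emph{SODA}, 2008.
\bibitem[Ove26]{Ove26} W.~Overman. Planning against learning in rank-1 games. arXiv:2608.18067, 2026.
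\bibitem[SV26]{SV26} Y.~Su and E.-V.~Vlatakis-Gkaragkounis. The complexity of strategizing against no-regret learners: Pure when it is easy, hard even when mixed. arXiv:2610.36261, 2026.
\end{thebibliography}

\appendix
\section*{Proof roadmap}

Lemma~\ref{lem:test} concerns only the graph, and Lemma~\ref{lem:near} only the scores. Completeness uses Lemma~\ref{lem:near}(a), soundness uses both lemmas, and the two reward bounds give Theorem~\ref{thm:main}. Nothing in this chain depends on Appendix~\ref{app:gis}.

\section{Omitted proofs for Section~\ref{sec:hardness}}
\label{app:proofs}

\subsection{Proofs of Lemmas~\ref{lem:test} and~\ref{lem:near}}
\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
We first show that every $w\in\mathbb R^\Omega$ satisfies
\begin{equation}
 \Pr_{f\in\mathcal F}\bigl[\,|\langle f,w\rangle|\ge\tfrac12\|w\|_\infty\bigr]\ge\tfrac16 .
 \label{eq:signs}
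\end{equation}
We may assume $\|w\|=1$, so that $\|w\|_\infty\le1$. For $Y:=\langle f,w\rangle$, four-wise independence gives $\E Y^2=1$ and $\E Y^4=3-2\sum_\omega w_\omega^4\le3$. By Cauchy--Schwarz, $1=\E Y^2\le\frac14+\sqrt{3\Pr[|Y|\ge1/2]}$. The probability is thus at least $3/16>1/6$.

Next, let $D(\omega,\omega'):=P(\omega,\omega')-P^{(1)}(\omega)P^{(2)}(\omega')$, so that $\Cov_P(f,g)=\langle f,Dg\rangle$. Let $\chi$ be the plurality coloring, and define $\chi'$ in the same way from $P^{(2)}$. If $\chi$ and $\chi'$ differ at a vertex $u$, take $v=u$. Otherwise, let $uv$ be an edge that is monochromatic under $\chi$. In both cases, $\omega=(u,\chi(u))$ and $\omega'=(v,\chi'(v))$ are incompatible, so $P(\omega,\omega')=0$. By plurality, $P^{(1)}(\omega)$ and $P^{(2)}(\omega')$ are at least $1/(6N)$. Hence $|D(\omega,\omega')|\ge1/(36N^2)$.

Apply \eqref{eq:signs} to row $\omega$ of $D$. At least a sixth of the functions $g$ have $\|Dg\|_\infty\ge1/(72N^2)$. For each such $g$, apply \eqref{eq:signs} to $Dg$. At least a sixth of the functions $f$ have $|\langle f,Dg\rangle|\ge1/(144N^2)$.
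\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:near}]
(a) Write $\mu=\mu_t(j)$, and choose a grid point $z'$ with $\|z'-\mu\|\le\eps$. The expectation in \eqref{eq:scores} equals $\|z-\mu\|^2$ plus a variance that does not depend on $z$. Therefore
\[
 \eps^4t\bigl(\|z-\mu\|^2-\|z'-\mu\|^2\bigr)=S_t(j,z')-S_t(j,z)\le\eps^7T .
\]
Since $t\ge T/M$, this gives $\|z-\mu\|^2\le\eps^2+M\eps^3\le4\eps^2$, and so $|Q(z)-Q(\mu)|\le6\eps$.

(b) Every alarm has $S_t(d_i)\le S_t(j,z)+\eps^7T\le3\eps T$. By \eqref{eq:scores}, $X_t(i)-t/M\le6\eps T$ for every $i$. These $M$ differences sum to zero, so each has absolute value at most $6M\eps T=6T/M^5$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:complete}}
\label{app:complete}

\begin{proof}
Let $\chi$ be a proper coloring and put $L:=\eps^2T$, a multiple of $2M$. Cycle through the tests in a fixed order, giving each a block of $L$ rounds. In a block for test $i$, announce $((u_i,\chi(u_i)),(v_i,\chi(v_i)))$. Use $\sigma=+1$ in the first half of the block and $\sigma=-1$ in the second.

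Consider a round $t$ in a block for test $i$, preceded by $\rho$ rounds of that block. Call it \emph{good} if $t\ge T/M$ and $\min(\rho,L-\rho)\ge L/M$. At least $(1-3/M)T$ rounds are good. We show that in a good round every near-leading action pays the optimizer $1$.

Signs cancel over complete blocks, so $H_t(i)=\min(\rho,L-\rho)$ and $H_t(j)=0$ for $j\ne i$. Also $X_t(j)\le t/M+L$ for every $j$. Thus \eqref{eq:scores} gives, for every $z$,
\begin{align*}
 S_t(i,z)&\ge\eps^3T/M-12\eps^4T>\eps^7T,\\
 S_t(j,z)&\le0 &&\text{for }j\ne i,\\
 S_t(d_j)&\le L-3\eps t\le0 &&\text{for every }j.
\end{align*}
Every near-leading action is therefore a forecast $(i,z)$ for the current test.

Let $s$ be the largest multiple of $ML$ with $s\le t$. It is positive because $t\ge T/M\ge ML$. Under $p_s$ the test is uniform, so the two announced vertices are independent. Each color is a function of its vertex, so $\kappa_s(i)=0$. By \eqref{eq:drift}, $|\kappa_t(i)|\le6ML/t\le6M^2\eps^2\le6\eps$. Lemma~\ref{lem:near}(a) now gives $|Q(z)|\le12\eps\le1/M$ for every near-leading $(i,z)$, so each of them pays $1$.

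By \eqref{eq:leak}, the reward is at least $(1-3/M)(1-1/M)T\ge(1-4/M)T$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sound}}
\label{app:sound}

\begin{proof}
Call a test $j$ \emph{open} in round $t$ if some near-leading forecast $(j,z)$ has $|Q(z)|\le1/M$. The first $T/M$ rounds earn at most $T/M$. By \eqref{eq:leak}, actions that are not near-leading contribute at most $T/M$ in total. Hence
\begin{equation}
 R(x,T)\le\frac{2T}M+\sum_{T/M\le t<T}\ \sum_{j\text{ open in round }t}x_t(j).
 \label{eq:open}
\end{equation}
Split the rounds $T/M\le t<T$ into windows of length $W:=T/M^3$. Fix a window in which some test is open, and let $s$ be the first round of the window in which this happens.

\emph{At most $35M/36$ tests are ever open in the window.}
By Lemma~\ref{lem:near}(b), every test $i$ has $X_s(i)\ge s/M-6T/M^5\ge s/(2M)$. Each vertex is the first vertex of $M/N$ tests and the second vertex of $M/N$ tests. Both marginals of $P_s$ thus give it mass at least $1/(2N)$. By Lemma~\ref{lem:test}, at least $M/36$ tests $j$ have $|\kappa_s(j)|\ge1/(144N^2)>2/M$. None of these is open in a round $t$ of the window, since Lemma~\ref{lem:near}(a) and \eqref{eq:drift} would give
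\[
 |\kappa_s(j)|\le\frac1M+6\eps+\frac{6W}{t}\le\frac1M+6\eps+\frac6{M^2}\le\frac2M .
\]

\emph{Each test contributes little more than $W/M$.}
Let $t$ and $t'$ be the first and last rounds of the window in which $j$ is open. By Lemma~\ref{lem:near}(b) at both times, the mass on $j$ in rounds $t,\dots,t'$ is at most
\[
 X_{t'}(j)-X_t(j)+1\le\frac WM+\frac{12T}{M^5}+1\le\frac WM+\frac{13W}{M^2}.
\]

Each window therefore contributes at most $(35/36+13/M)W$ to the double sum in \eqref{eq:open}. Summing over at most $T/W$ windows proves the claim.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:all-c}}
\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $G$, build the game with $T=\eps^{-\lceil7/\zeta\rceil}$. Since $q<6N$, the horizon is polynomial in $N$ and the construction takes polynomial time. It does not depend on the learner. We have $T^\zeta\ge\eps^{-7}$, so $n,m\le\eps^{-4}\le T^\beta$. Because $\gamma_T=o(T^{-\zeta})$, we also have $\gamma_T\le\eps^7$ for all large $N$.

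Run the supposed optimizer, supplying $\bar\gamma_T=\eps^7$ if it asks for a bound. From its output $x$, compute the plurality colorings of $P_1,\dots,P_T$, and accept if one of them is proper. This requires only adding and comparing the listed rationals, so it takes polynomial time.

A graph with no proper $3$-coloring is never accepted. If $G$ has one, then Proposition~\ref{prop:complete} and the optimizer's guarantee give, for all large $N$,
\[
 R(x,T)\ge\Bigl(1-\frac4M-\frac1{40}-o(1)\Bigr)T>\Bigl(\frac{35}{36}+\frac{15}M\Bigr)T .
\]
By Proposition~\ref{prop:sound}, $G$ is accepted. Graphs of bounded size are handled by brute force. Thus $3$-colorability is in $\mathsf P$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all-c}]
Choose an integer $\ell\ge1$ with $(35/36)^\ell<1-c$. Let a test carry $\ell$ pairs of sign functions, so that $M=N^2q^{8\ell}$. Observations and forecasts now consist of $\ell$ triples, and payment requires $|Q|\le1/M$ on each triple. Keep $\eps=M^{-6}$ and take $T=\eps^{-\lceil(3\ell+4)/\zeta\rceil}$. Then $n,m\le\eps^{-3\ell-1}\le T^\beta$, and $\gamma_T\le\eps^{3\ell+4}$ for large $N$, so \eqref{eq:leak} still holds.

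The bound $12$ on squared distances becomes $12\ell\le M$, which preserves the two inequalities that used it. Lemma~\ref{lem:near}(a) holds for each triple, by choosing $z'$ to differ from $z$ in that triple only. Completeness is unchanged. In soundness, Lemma~\ref{lem:test} shows that at most a $(35/36)^\ell$ fraction of the tests have all $\ell$ covariances at most $2/M$ in absolute value. The reward bound becomes $((35/36)^\ell+15/M)T$, and the preceding proof applies.
\end{proof}

\section{A shortcut when the source gap is granted}
\label{app:gis}

Steering signs also shorten the reduction from the source problem of \cite{SV26}. That problem comes from \cite[Theorem~2.1]{DS05}: for some constant integer $r$, it is NP-hard to tell whether a graph on $N=rK$ vertices has independence number $K$ or at most $K/128$. We deduce Theorem~\ref{thm:main} from it with $c=1/8$.

\paragraph{The game.}
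The optimizer has an idle action and actions $(v,\sigma)\in V\times\{\pm1\}$. Let $X_t(v)$ and $H_t(v)$ be the unsigned and signed cumulative masses on $v$. The learner has actions $b_v,d_v$ with scores
\[
 S_t(b_v)=\tfrac12H_t(v),\qquad
 S_t(d_v)=\tfrac12H_t(v)+N^{-5}\Bigl(X_t(v)+N^2\sum_{u\sim v}X_t(u)-\frac tK\Bigr).
\]
These are linear in the cumulative play and define a matrix $B$ with entries in $[-1,1]$. Set $A((v,\sigma),b_v)=1$ and all other entries of $A$ to zero. Take $T=8KN^{\lceil8/\zeta\rceil}$. For large $N$, we have $n,m\le T^\beta$ and $\gamma_T\le N^{-8}$. Here \emph{near-leading} means within $T/N^8$ of the top score, and all other actions have total probability $o(1)$.

\paragraph{Completeness.}
Given an independent set of size $K$, idle for $T/2$ rounds. Then give each of its vertices a block of $L=T/(4K)$ rounds, with sign $+1$ in the first half and $-1$ in the second, and idle afterwards. In all but a $2/N$ fraction of the block of $v$, we have $S_t(b_v)\ge L/(2N)\ge T/(8N^2)$. Actions of other vertices have score at most $T/N^3$, and $d_v$ trails $b_v$ by at least $N^{-5}(t/K-L)\ge T/(4N^6)$. Thus only $b_v$ is near-leading, and the reward is $T/4-o(T)$.

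\paragraph{Soundness.}
For any mixed trajectory, let $w_v$ be the mass on $v$ in the rounds where $b_v$ is near-leading. Then $R(x,T)\le\sum_vw_v+o(T)$. In any such round, comparison with $d_v$ gives
\[
 X_t(v)+N^2\sum_{u\sim v}X_t(u)\le T/K+T/N^3\le2T/K .
\]
The last such round shows that $w_v\le2T/K+1$. If $u\sim v$ and the last such round for $u$ is no later than that for $v$, it also shows that $w_u\le2T/N^2+1$. Hence $I:=\{v:w_v>2T/N^2+1\}$ is independent, and $R(x,T)\le2|I|T/K+o(T)$.

The set $I$ is computable from $x$ in polynomial time. When the independence number is $K$, an optimizer losing at most $T/8+o(T)$ yields $|I|\ge K/16-o(K)>K/128$. Comparing $|I|$ with $K/128$ decides the gap problem. \qed

\end{document}
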